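\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Gross Substitutes for Rationally Inattentive Consumers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that rational-inattention demand with Shannon costs satisfies gross substitutes whenever the prior is independent across alternatives and has log-concave marginals. The result holds for any number of alternatives and any information cost. It implies that adding a product never raises the demand for another and that the value of a menu is submodular. Log-concavity is also necessary if the conclusion is to survive public Gaussian signals about quality. Demand in a given state behaves differently: a price increase lowers the odds of other considered products against a known outside option. In the Gaussian rational-inattention BLP model with small shares, the sign of the cross-price effect is determined by an explicit measure of optimism in the prior. The negative cross-price elasticities recently reported for canned tuna cannot arise on average under correct beliefs and any independent log-concave prior.
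\end{abstract}

\section{Introduction}

Discrete-choice demand models are estimated largely to learn where consumers go when a price rises. In the model of Berry, Levinsohn, and Pakes (1995), part of the answer is known in advance. Consumers maximize a random utility that they observe, so raising one price cannot reduce the demand for another alternative. This gross-substitutes property keeps diversion ratios between zero and one, and it underlies the invertibility results of Berry, Gandhi, and Haile (2013).

Rational inattention offers no such guarantee, because a price change also changes what the consumer chooses to learn. Mat\v ejka and McKay (2015) show, using correlated payoffs, that adding an alternative can raise the probability of choosing an existing one. Csaba (2018) shows that goods which are substitutes in utility can be complements in behavior. Zhu (2026) builds a rational-inattention BLP (RI--BLP) model and estimates it on canned-tuna data. Although the prior there is independent and normal, 97.7\% of the fitted cross-price elasticities are negative, and mean diversion to the outside option is 1.388. This raises the question of whether costly attention by itself turns unrelated products into complements.

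Existing results do not answer this question. Caplin, Dean, and Leahy (2019) characterize optimal consideration sets. Kristensen and Zhu (2026) show that integrated choice probabilities are the gradient of a convex surplus function, which signs own-price effects but not cross-price effects. The random-utility representation of Fosgerau, Melo, de Palma, and Shum (2020) holds the prior over total payoffs fixed, whereas an observed price change shifts that prior. Bertoli, Fern\'andez-Huertas Moraga, and Guichard (2020) and Brown and Jeon (2024) obtain closed-form probabilities, but only for special priors. We know of no earlier result that signs cross-price effects for a nonparametric class of priors, or even for independent normal priors, with an arbitrary number of products.

Our main result, Theorem~\ref{thm:gs}, establishes gross substitutes for every independent prior with log-concave marginals. This class includes normal, logistic, extreme-value, exponential, and uniform marginals, which may differ across products. The result is global, so it covers price changes that alter the consideration set. With correct beliefs it passes to expected market shares under arbitrary consumer heterogeneity. Theorem~\ref{thm:max} is a converse, in the spirit of the maximal-domain theorem of Gul and Stacchetti (1999). If a marginal prior is not log-concave, then after a suitable public signal it produces complements in a menu of three alternatives.

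We then explain how independent normal priors can nevertheless generate negative elasticities. Theorem~\ref{thm:state} shows that a price increase makes products complements in every state in which the outside option is sufficiently likely to be chosen. The positive cross effects required by Theorem~\ref{thm:gs} therefore come from states in which inside products are good. A consumer whose prior overweights these states appears to treat products as complements. Theorem~\ref{thm:thin} gives the boundary between the two cases in Gaussian markets with small shares. The tuna calibration lies far on the side of complements.

The main step is a matrix inequality: the second-moment matrix of logit probabilities with independent log-concave random effects has an inverse with nonpositive off-diagonal entries. Such matrices are called inverse $M$-matrices (Dellacherie, Mart\'inez, and San Mart\'in, 2014). The proof uses two standard tools, the Laplace representation of normalized independent variables (as in James, Lijoi, and Pr\"unster, 2009) and the counting of sign changes (Karlin, 1968). The new ingredient is an induction over regressions, with a cone of functions that adapts to the set of regressors.

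Section~\ref{sec:model} states the model. Section~\ref{sec:gs} treats integrated demand and correct beliefs. Section~\ref{sec:market} treats demand in a given market and returns to the tuna estimates. Section~\ref{sec:conclusion} concludes. All proofs are in the appendices.

\section{The Model}\label{sec:model}

A consumer chooses from $\mathcal J=\{0,1,\dots,J\}$, where $0$ is the outside option. Alternative $j$ yields utility $u_j+v_j$. She knows the baseline vector $u$ and holds a prior $\pi$ over the latent vector $v$. The prior does not depend on $u$. Information costs $\lambda>0$ per unit of Shannon mutual information. In the notation of Zhu (2026), $u=u_{0,it}$ and $v=u_{1,it}$.

By Theorem~1 and Lemma~2 of Mat\v ejka and McKay (2015), the vector $P^0(u)$ of integrated conditional choice probabilities (CCPs) solves
\begin{equation}\label{eq:V}
V(u)=\max_{P\geq0,\ \sum_lP_l=1}\ \lambda\,\E_\pi\ln\sum_{l\in\mathcal J}P_l\,e^{(u_l+v_l)/\lambda},
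\end{equation}
and the realized CCPs in state $v$ are
\begin{equation}\label{eq:ccp}
P_j^*(v\mid u)=\frac{P_j^0(u)\,e^{(u_j+v_j)/\lambda}}{\sum_lP_l^0(u)\,e^{(u_l+v_l)/\lambda}} .
\end{equation}
They satisfy Bayes consistency, $P_j^0(u)=\E_\pi P_j^*(v\mid u)$. A probability vector $P^0$ solves \eqref{eq:V} if and only if
\begin{equation}\label{eq:kkt}
\E_\pi\frac{e^{(u_j+v_j)/\lambda}}{\sum_lP_l^0\,e^{(u_l+v_l)/\lambda}}\leq1\quad\text{for all }j,\text{ with equality if }P_j^0>0
\end{equation}
(Caplin, Dean, and Leahy, 2019, Proposition~1). The alternatives with $P_j^0(u)>0$ are \emph{considered}. For a nonempty menu $A\subseteq\mathcal J$, we write $P^0(u;A)$ and $V(u;A)$ for the solution and value when only $A$ is available.

We call a distribution on $\mathbb R$ \emph{log-concave} if it is a point mass or has a log-concave density.

\begin{assumption}[Independent log-concave prior]\label{ass:lc}
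Under $\pi$, the variables $v_0,\dots,v_J$ are independent and log-concave, and at most one is constant.
\end{assumption}

The usual specification has $v_0=0$. Allowing $v_0$ to be random gives the relative utilities $v_j-v_0$ a common component. The Monte Carlo and empirical priors in Zhu (2026) all satisfy Assumption~\ref{ass:lc}.

Whenever the $v_l$ are independent and integrable, with at most one constant, the variables $e^{v_l/\lambda}$ are linearly independent. The objective in \eqref{eq:V} is then continuous and strictly concave in $P$. Hence $P^0(u)$ is unique and continuous in $u$. It is also a subgradient of the convex function $V$, so $\nabla V=P^0$.

In the RI--BLP model, consumer $i$ in market $t$ has inside-product utilities
\[
u_{ijt}=\delta_{0,jt}+\mu_{0,ijt}+\varepsilon_{0,ijt},\qquad v_{ijt}=\delta_{1,jt}+\varepsilon_{1,ijt},
\]
and outside utility zero. The indices $\delta_{0,jt}$ and $\delta_{1,jt}$ are common to the market, $\mu_{0,ijt}$ is the deviation due to random coefficients, and the $\varepsilon$'s are individual shocks. The latent index $\delta_{1,jt}$ contains the demand shifter $\xi_{1,jt}$. The market share $\sigma_{kt}$ averages $P_k^*(v_{it}\mid u_{it})$ over consumers. A price increase $\Delta p$ for product $j$ lowers $u_{ijt}$ by $\alpha_i\Delta p$, where $\alpha_i\geq0$. As in the elasticities of Zhu (2026), it leaves the prior and the latent utilities fixed.

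\section{Substitution under Correct Beliefs}\label{sec:gs}

\subsection{Gross Substitutes}

\begin{theorem}[Gross substitutes]\label{thm:gs}
Under Assumption~\ref{ass:lc}, the following hold for every $J$ and every $\lambda>0$.
\begin{enumerate}
\item[(i)] \emph{(Gross substitutes).} For $k\neq j$, $P_k^0(u)$ is nonincreasing in $u_j$ on $\mathbb R^{J+1}$.
\item[(ii)] \emph{(Regularity).} If $k\in A\subseteq A'$, then $P_k^0(u;A')\leq P_k^0(u;A)$.
\item[(iii)] \emph{(Diminishing returns to variety).} If $\emptyset\neq A\subseteq A'$ and $j\notin A'$, then
\[
V(u;A'\cup\{j\})-V(u;A')\leq V(u;A\cup\{j\})-V(u;A).
\]
\end{enumerate}
\end{theorem}

In particular, improving or adding one product never draws an ignored rival into the consideration set. Because \eqref{eq:V} is also the log-optimal portfolio problem, part~(i) applies to long-only growth-optimal portfolios of independent assets with log-concave log returns.

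To see what must be proved, fix the consideration set $C$ and let
\[
M=\bigl(\E_\pi[P_k^*P_l^*]\bigr)_{k,l\in C}.
\]
Implicit differentiation of \eqref{eq:kkt} gives
\begin{equation}\label{eq:slutsky}
\frac{\partial P_k^0}{\partial u_j}=\frac1\lambda\,P_j^0P_k^0\,(M^{-1})_{kj},\qquad j,k\in C,\quad j\neq k.
\end{equation}
This formula combines direct substitution with the reallocation of attention. The entries of $M$ are positive, but this alone does not sign the entries of $M^{-1}$ once $|C|\geq3$. The next result does.

\begin{proposition}[Inverse $M$-matrix]\label{prop:M}
Let $(v_l)_{l\in C}$ be finitely many independent log-concave random variables, at most one of them constant. Put $w_l=e^{v_l}$, $S=\sum_{l\in C}w_l$, and $M_{kl}=\E[w_kw_l/S^2]$. Then $M$ is positive definite and $(M^{-1})_{jk}\leq0$ for all $j\neq k$.
\end{proposition}

The proposition says that any two choice probabilities have nonnegative uncentered partial covariance, controlling linearly for all the others. Appendix~\ref{app:M} proves it by adding the controls one at a time. Appendix~\ref{app:gs} derives \eqref{eq:slutsky} and extends its sign across changes in the consideration set.

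\subsection{Market Demand}

Beliefs are \emph{correct} if, conditional on everything a consumer knows before acquiring information, her latent utility vector is distributed according to her prior. What she knows includes the public information $\mathcal I_t$ in her market.

\begin{corollary}[Diversion under correct beliefs]\label{cor:div}
Suppose that beliefs are correct and every consumer's prior satisfies Assumption~\ref{ass:lc}. Baseline utilities, price coefficients, priors, and information costs may vary arbitrarily across consumers. Let $\Delta\sigma_{kt}$ be the change in share $k$ caused by raising the price of product $j$. Then
\[
\E[\Delta\sigma_{kt}\mid\mathcal I_t]\geq0\qquad\text{for all }k\in\mathcal J\setminus\{j\}.
\]
Consequently, each diversion ratio $\E[\Delta\sigma_{kt}]/\E[-\Delta\sigma_{jt}]$ with a nonzero denominator lies in $[0,1]$.
\end{corollary}

The expectation is over the part of market-level quality that consumers do not know. If all latent uncertainty concerns individual match values, the inequality holds market by market.

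\subsection{Necessity of Log-Concavity}

Priors in demand applications are conditional on public information. In the Monte Carlo designs of Zhu (2026), for example, the log price is a Gaussian signal of latent quality. Observing $v+\tau Z$, with $Z$ standard normal, changes a marginal prior $G$ into
\[
G_{\eta,\tau}(dv)\propto\exp\bigl(\eta v-v^2/(2\tau^2)\bigr)\,G(dv),
\]
where $\eta\in\mathbb R$ is the signal divided by $\tau^2$. We call these distributions the \emph{Gaussian updates} of $G$.

\begin{theorem}[Maximal domain]\label{thm:max}
For a nondegenerate distribution $G$ on $\mathbb R$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is log-concave.
\item[(ii)] Gross substitutes holds for every $\lambda>0$ and every independent prior in which $v_1$ follows a Gaussian update of $G$ and the other marginals are log-concave, with at most one constant.
\item[(iii)] Gross substitutes holds for every $\lambda>0$ and every independent prior with $J=2$ in which $v_0=0$, $v_1$ follows a Gaussian update of $G$, and $v_2$ is normal.
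\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app:max}, also gives a necessary condition without any updating. If an integrable $v_1$ has a distribution function that is not log-concave, then complements occur in the menu of part~(iii) for some $\lambda$ and some normal $v_2$. A product that is either good or bad, with two possible values, is an example. Independence alone therefore does not imply gross substitutes.

\section{Substitution within a Market}\label{sec:market}

Observed shares average the realized CCPs under the true distribution of $v$ in one market. That distribution can differ from the prior because the market draws a particular $\xi_{1,t}$ or because beliefs are wrong. This section does not assume correct beliefs.

\subsection{State-by-State Responses}

\begin{theorem}[Substitution in a given state]\label{thm:state}
Suppose Assumption~\ref{ass:lc} holds and $u_0=v_0=0$. Let $u'$ be obtained from $u$ by lowering the baseline utility of an inside product $j$.
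\begin{enumerate}
\item[(i)] In every state $v$, $P_j^*(v\mid u')\leq P_j^*(v\mid u)$ and $P_0^*(v\mid u')\geq P_0^*(v\mid u)$.
\item[(ii)] Let $k\neq j$ be an inside product, and suppose $0$, $j$, and $k$ are considered at $u$. There is a constant $r\in(0,1)$ such that, in every state $v$,
\[
\frac{P_k^*(v\mid u')}{P_0^*(v\mid u')}=r\,\frac{P_k^*(v\mid u)}{P_0^*(v\mid u)} .
\]
Hence $P_k^*(v\mid u')<P_k^*(v\mid u)$ whenever $P_0^*(v\mid u)>r$.
\end{enumerate}
\end{theorem}

By part~(i), market demand slopes down and diversion to the outside option is nonnegative, whatever the true distribution of latent utility. Part~(ii) isolates the effect of attention. In logit, the odds of $k$ against the outside option do not depend on the price of $j$. Here they fall, so $k$ loses demand in every state in which inside products are rarely chosen. Theorem~\ref{thm:gs} shows that these losses are offset under the prior. Appendix~\ref{app:state} gives the proof.

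\subsection{Markets with Small Shares}

Consider the Gaussian common-coefficient specification, and drop the market index. The outside option is known, $\mu_{0,ij}=0$, and the prior makes the inside values independent with $v_l\sim\mathcal N(\bar v_l,s_l^2)$ and $s_l>0$. The true shocks $\varepsilon_{0,il}\sim\mathcal N(0,\varsigma_0^2)$ and $\varepsilon_{1,il}\sim\mathcal N(0,\varsigma_1^2)$ are mutually independent, with $\varsigma_0>0$. Define the \emph{optimism} of the prior about product $j$ as
\[
\omega_j=\Bigl(\bar v_j+\frac{s_j^2}{2\lambda}\Bigr)-\Bigl(\delta_{1,j}+\frac{\varsigma_1^2}{2\lambda}\Bigr).
\]
This is the value of $\lambda\ln\E e^{v_j/\lambda}$ under the prior minus its value in the market.

\begin{theorem}[Sign of cross-price effects]\label{thm:thin}
In this specification, fix $\delta_1$ and let $\delta_{0,l}=\bar\delta_l-d$ for every inside product $l$. Fix a price increase that lowers $\delta_{0,j}$ by $\Delta>0$. For all sufficiently large $d$, it strictly lowers the share of every other inside product if $\omega_j>0$, and strictly raises each of these shares if $\omega_j<0$.
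\end{theorem}

The proof is in Appendix~\ref{app:thin}. The criterion does not involve the size of the price coefficient, the variance of known tastes, or any characteristic of the destination product. A prior with the right mean is optimistic as soon as its variance is too large.

\subsection{The Tuna Estimates}

The baseline calibration in Zhu (2026, Section~7) has $\lambda=1$, $\bar v_j=0$, $s_j^2=22$, $\varsigma_1^2=2.56$, and $\delta_{1,jt}=\xi_{1,jt}$. Therefore
\[
\omega_{jt}=9.72-\xi_{1,jt}.
\]
The moment conditions for the product fixed effects force the recovered shifters to average zero. In the limit of Theorem~\ref{thm:thin}, the calibration thus fixes the cross-price effect as negative unless a shifter exceeds its mean by 9.72. The low- and high-variance calibrations in that paper give thresholds of 9.28 and 10, so they do not test the sign.

The reported diversion ratios sum share responses over weeks. They are sample analogues, for small price changes, of the ratios in Corollary~\ref{cor:div}. Under correct beliefs, no independent log-concave prior and no information cost can make such a population ratio negative or larger than one. Apart from sampling and simulation error, outside diversion of 1.388 must come from a gap between the calibrated prior and the fitted distribution of latent utility. We have not re-estimated the model, and Theorem~\ref{thm:thin} is a limit result that does not predict the figure of 97.7\%.

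\section{Conclusion}\label{sec:conclusion}

Costly attention does not by itself make products complements. With Shannon costs, independent log-concave priors, and correct beliefs, expected demand satisfies gross substitutes, just as it does under random utility. Complementarity in expected demand requires dependence in the prior, a marginal that is not log-concave, or incorrect beliefs. Empirical RI--BLP work should therefore either estimate the prior or tie it to the recovered demand shifters before interpreting diversion ratios.

Our results do not characterize the dependent priors that preserve gross substitutes. Priors with a common component within each brand are the natural next case.

\appendix
\numberwithin{equation}{section}

\section{Proof of Proposition~\ref{prop:M}}\label{app:M}

We use the standard facts that log-concave distributions have finite moments and are closed under truncation to intervals, convolution, and weak limits (Saumard and Wellner, 2014). In the appendices, $t$ is a real variable and not a market index.

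\subsection{An Integral Representation}

The matrix $M$ is positive definite because the $w_l$ are linearly independent. Its entries are expectations of bounded continuous functions of $v$. Truncate each $v_l$ to a large interval and convolve it with a narrow, smooth, compactly supported log-concave density. The resulting matrices converge to $M$, and their inverses converge to $M^{-1}$. We may therefore assume that each $v_l$ has a smooth, compactly supported, log-concave density.

For $t>0$, define
\[
L_l(t)=\E e^{-tw_l},\qquad m_l=-L_l'/L_l,\qquad \varphi_l(t)=t\,m_l(t),\qquad L=\prod_lL_l,\qquad\Phi=\sum_l\varphi_l,
\]
and
\[
\ip fg=\int_0^\infty f(t)g(t)L(t)\,\frac{dt}t .
\]
We also write $t$ for the identity function. The function $m_l$ is the mean of $w_l$ after tilting its law by $e^{-tw_l}$. It is therefore nonincreasing and lies between two positive constants. Since $L$ decays exponentially, $\ip fg$ is finite whenever $|f|\leq ct$ and $|g|\leq c(1+t)$ for some $c$.

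The identities $S^{-1}=\int_0^\infty e^{-tS}dt$ and $S^{-2}=\int_0^\infty te^{-tS}dt$, together with independence, give
\begin{equation}\label{eq:rep}
\sum_{l\in C}M_{kl}=\E[w_k/S]=\ip{\varphi_k}1,\qquad M_{kl}=\ip{\varphi_k}{\varphi_l}\quad(k\neq l).
\end{equation}
Because $\Phi=-tL'/L$,
\begin{equation}\label{eq:ibp}
\ip t{1-\Phi}=\int_0^\infty(tL)'\,dt=0 .
\end{equation}

Log-concavity enters the rest of the argument only through the next lemma.

\begin{lemma}[Shape of $\varphi_l$]\label{lem:shape}
The function $\varphi_l$ is strictly increasing, and it is concave on the interval where $\varphi_l\leq1$.
\end{lemma}

\begin{proof}
Drop the index $l$ from $\varphi_l$ and $w_l$. Let $p$ be the density of $w$. By log-concavity of the density of $\ln w$, the function $U(w)=-wp'(w)/p(w)$ is nondecreasing on the interval where $p>0$. For constants $a$ and $b$, integration by parts gives
\begin{equation}\label{eq:D}
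D(t):=L_l(t)\,[\varphi(t)-a-bt]=\int e^{-tw}q(w)\,dw,
\end{equation}
where
\[
q(w)=(1-a)p(w)+(w-b)p'(w)=\frac{p(w)}w\bigl[(1-a)w-(w-b)U(w)\bigr].
\]
Taking $a=b=0$ shows that $\varphi(t)=1-\E_tU(w)$, where $\E_t$ is the tilted expectation. Hence $\varphi'(t)=\operatorname{Cov}_t(w,U(w))\geq0$. Since $\varphi$ is analytic and not constant, it is strictly increasing.

Now suppose $\varphi(t_0)\leq1$, and let $a+bt$ be the tangent line at $t_0$. Then $b\geq0$ and $a\leq1$. For $w<b$, $q$ has the sign of $(1-a)w/(b-w)+U(w)$, which is nondecreasing. For $w>b$, it has the sign of $(1-a)w/(w-b)-U(w)$, which is nonincreasing. Also $q(b)\geq0$. So there are $x_1\leq x_2$ such that $q\geq0$ on $(x_1,x_2)$ and $q\leq0$ outside $[x_1,x_2]$. Since $D(t_0)=D'(t_0)=0$,
\[
L_l(t_0)\varphi''(t_0)=D''(t_0)=\int(w-x_1)(w-x_2)\,e^{-t_0w}q(w)\,dw\leq0 .\qedhere
\]
\end{proof}

\subsection{Partial Covariances}

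Fix a proper subset $B$ of $C$, and put
\[
\Phi_B=\sum_{l\in B}\varphi_l,\qquad R=\Phi-\Phi_B .
\]
The function $R$ increases strictly from $0$ to $\infty$. Let $T=T_B$ be the point where $R(T)=1$. Let $\mathcal K_B$ be the cone of left-continuous functions $f\geq0$ on $(0,\infty)$ such that
\[
f(t)/t\text{ is bounded and nonincreasing on }(0,\infty),\qquad f\text{ is concave on }(0,T_B].
\]
For $l\notin B$, we have $\varphi_l\leq R\leq1$ on $(0,T]$. Lemma~\ref{lem:shape} therefore gives $\varphi_l\in\mathcal K_B$, and $R$ is concave on $(0,T]$. For $l\in B$, we have $T_{B\setminus l}\leq T_B$, so $\mathcal K_B\subseteq\mathcal K_{B\setminus l}$.

Let $M_B$ be the principal submatrix of $M$ indexed by $B$. Define
\[
c(f)=M_B^{-1}\bigl(\ip{\varphi_l}f\bigr)_{l\in B},\qquad h_f=\sum_{l\in B}c_l(f)\varphi_l,\qquad K_B(f,g)=\ip{f-h_f}g .
\]
The form $K_B$ is symmetric and bilinear, and $K_\emptyset(f,g)=\ip fg$. Block elimination and \eqref{eq:rep} give, for $l\in B$,
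\begin{equation}\label{eq:schur}
c_l(f)=(M_B^{-1})_{ll}\,K_{B\setminus l}(f,\varphi_l).
\end{equation}
By \eqref{eq:rep}, row $k$ of $M_B$ sums to $\ip{\varphi_k}{1-R}$. Summing the equations $M_Bc(f)=(\ip{\varphi_l}f)_{l\in B}$, and using \eqref{eq:ibp}, we obtain
\begin{equation}\label{eq:key}
\ip{h_f}{1-R}=\ip f{\Phi_B},\qquad \ip t{1-R}=\ip t{\Phi_B}.
\end{equation}

\begin{lemma}[Positivity]\label{lem:pos}
For every proper subset $B$ of $C$ and all $f,g\in\mathcal K_B$, $K_B(f,g)\geq0$.
\end{lemma}

Proposition~\ref{prop:M} follows by taking $B=C\setminus\{j,k\}$. By \eqref{eq:rep}, $K_B(\varphi_j,\varphi_k)$ is the off-diagonal entry of the $2\times2$ Schur complement of $M_B$ in $M$. This Schur complement is positive definite, and its inverse is the $\{j,k\}$ block of $M^{-1}$. Hence $(M^{-1})_{jk}$ has the sign of $-K_B(\varphi_j,\varphi_k)\leq0$.

\subsection{Proof of Lemma~\ref{lem:pos}}

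We use induction on $|B|$. The case $B=\emptyset$ is immediate. Let $B\neq\emptyset$, write $K=K_B$, and define
\[
e(t)=\max\{1-t/T,\,0\}.
\]
For $f\in\mathcal K_B$ and $l\in B$, both $f$ and $\varphi_l$ belong to $\mathcal K_{B\setminus l}$. The induction hypothesis and \eqref{eq:schur} give $c_l(f)\geq0$. The functions $\min\{nt,e\}$ belong to $\mathcal K_B$ and increase to $e$, so $c_l(e)\geq0$ as well. Thus, for $f\in\mathcal K_B\cup\{e\}$,
\begin{equation}\label{eq:h}
h_f\geq0\text{ is continuous and nondecreasing, and }h_f(t)/t\text{ is nonincreasing.}
\end{equation}

\paragraph{Step 1: If $f\in\mathcal K_B$ and $f\leq t$, then $h_f(T)\leq T$.}
By \eqref{eq:h}, the function $h_f(t)-t\,h_f(T)/T$ is nonnegative before $T$ and nonpositive after $T$. So is $1-R$. Therefore \eqref{eq:key} gives
\[
\frac{h_f(T)}T\,\ip t{1-R}\leq\ip{h_f}{1-R}=\ip f{\Phi_B}\leq\ip t{\Phi_B}=\ip t{1-R}.
\]
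The claim follows because $\ip t{\Phi_B}>0$.

\paragraph{Step 2: $K(t,g)\geq0$ for $g\in\mathcal K_B\cup\{e\}$.}
Let $r=t-h_t$. The ratio $r(t)/t$ is nondecreasing, and $r(T)\geq0$ by Step~1. Put $t_1=\inf\{t:r(t)\geq0\}\leq T$. Then $r<0$ before $t_1$ and $r\geq0$ after it. If $t_1=0$, the claim is immediate. By \eqref{eq:key}, $\ip r{1-R}=0$, which excludes $t_1=T$.

Suppose $0<t_1<T$. On $(0,T)$, the ratio $g(t)/(T-t)$ is nondecreasing because $g$ is concave and $g(T)\geq0$. The ratio $(1-R(t))/(T-t)$ is positive and nonincreasing because $R$ is concave and $R(T)=1$. Hence $g/(1-R)$ is nondecreasing on $(0,T)$. Let $\kappa\geq0$ be its value at $t_1$. The function $g-\kappa(1-R)$ is nonpositive before $t_1$ and nonnegative on $(t_1,T)$. It is also nonnegative on $[T,\infty)$, where $R\geq1$. Therefore
\[
K(t,g)=\ip r{g-\kappa(1-R)}\geq0 .
\]

\paragraph{Step 3: $K(e,g)\geq0$ for $g\in\mathcal K_B$.}
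The function $r=e-h_e$ is nonincreasing, positive near zero, and nonpositive at $T$. Choose $t_2\in(0,T]$ with $r(t_2)=0$, and put $b=g(t_2)/t_2$. Both $r$ and $g-bt$ are nonnegative before $t_2$ and nonpositive after it. By symmetry of $K$ and Step~2,
\[
K(e,g)=\ip r{g-bt}+bK(t,e)\geq0 .
\]

\paragraph{Step 4: Reduction to steps and tents.}
Every $f\in\mathcal K_B$ is a nonnegative mixture of the function $t$, the \emph{steps}
\[
t\,\mathbf 1\{t\leq\tau\},\qquad T\leq\tau<\infty,
\]
and the \emph{tents}
\[
\min\bigl\{(T-\tau)t,\ \tau\max\{T-t,0\}\bigr\},\qquad0<\tau<T .
\]
Indeed, $\min\{f(t)/t,\,f(T)/T\}$ is nonincreasing, left-continuous, and constant on $(0,T]$. Multiplied by $t$, it is a mixture of $t$ and steps. The remainder $f(t)-\min\{f(t),\,tf(T)/T\}$ is concave on $[0,T]$, vanishes at both endpoints, and is zero beyond $T$. It is a mixture of tents, with mixing measure $-f''/T$.

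Steps and tents belong to $\mathcal K_B$. By Tonelli's theorem, applied to each integral in the definition of $K$, the map $f\mapsto K(f,g)$ respects these mixtures. Step~2 covers $f=t$. It remains to treat a single step or tent.

\paragraph{Step 5: Steps and tents.}
Let $f$ be a step or tent with parameter $\tau$, let $g\in\mathcal K_B$, and put $r=f-h_f$. Steps~2 and~3 give
\begin{equation}\label{eq:ends}
\ip rt\geq0,\qquad\ip re\geq0 .
\end{equation}
If $r\leq0$ everywhere, the first inequality forces $r=0$ almost everywhere, and $K(f,g)=0$. Suppose instead that $r$ is positive somewhere.

By \eqref{eq:h}, $r(t)/t$ is nondecreasing on $(0,\tau]$ and $r$ is nonincreasing on $[\tau,\infty)$. Also $r\leq0$ beyond $\max\{\tau,T\}$. Put $t_1=\inf\{t:r(t)\geq0\}$ and $t_2=\sup\{t:r(t)>0\}$. Then $t_1<\tau\leq t_2<\infty$, and
\begin{equation}\label{eq:pattern}
r\geq0\text{ on }(t_1,t_2),\qquad r\leq0\text{ outside }[t_1,t_2].
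\end{equation}
Moreover, $t_1<T$. For a tent this follows from $\tau<T$. For a step, Step~1 gives $t_1\leq T$, and $t_1=T$ would contradict $\ip re\geq0$.

We now find $a,b\geq0$ such that $q=g-ae-bt$ also has the sign pattern \eqref{eq:pattern}.
\begin{itemize}
\item If $t_1=0$, take $a=0$ and $b=g(t_2)/t_2$. The pattern follows because $g(t)/t$ is nonincreasing.
\item If $0<t_1<t_2\leq T$, let $\ell$ be the affine function that agrees with $g$ at $t_1$ and $t_2$. Put $a=\ell(0)$ and $b=\ell(T)/T$. Concavity gives $a\geq0$ and $b\geq g(T)/T\geq0$. On $(0,T]$ we have $q=g-\ell$, which has the required pattern. Beyond $T$ we have $q=g-bt\leq0$.
\item If $0<t_1<T<t_2$, put $b=g(t_2)/t_2$ and $a=(g(t_1)-bt_1)/e(t_1)\geq0$. On $(0,T]$, the function $q$ is concave, with $q(t_1)=0$ and $q(T)\geq0$. So it is nonpositive before $t_1$ and nonnegative on $[t_1,T]$. Beyond $T$, $q=g-bt$ is nonnegative before $t_2$ and nonpositive after it.
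\end{itemize}
In each case $rq\geq0$ almost everywhere. By \eqref{eq:ends},
\[
K(f,g)=\ip rq+a\ip re+b\ip rt\geq0 .
\]
This completes the induction.\qed

\section{Remaining Proofs for Section~\ref{sec:gs}}

Except where $\lambda$ varies, we divide utilities by $\lambda$ and set $\lambda=1$. We write $w_l=e^{v_l}$.

\subsection{Proof of Theorem~\ref{thm:gs} and Corollary~\ref{cor:div}}\label{app:gs}

The following lemma handles changes in the consideration set.

\begin{lemma}[Patching]\label{lem:patch}
Let $f$ be continuous on an interval that is a finite union of sets $E_C$. Suppose that each $x\in E_C$ has a neighborhood $N$ such that $f$ is nonincreasing on $N\cap E_C$. Then $f$ is nonincreasing.
\end{lemma}

\begin{proof}
Suppose $x<x'$ and $f(x)<f(x')$. For $c\in(f(x),f(x'))$, let $x_c$ be the largest point of $[x,x']$ at which $f=c$. The intermediate value theorem shows that $x_c$ is strictly increasing in $c$. Some $E_C$ contains uncountably many of the $x_c$, and one of these is not isolated among them. Near that point, $f$ is nonincreasing on $E_C$ but strictly increasing along the $x_c$, a contradiction.
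\end{proof}

\emph{Part~(i).} Let $C$ be the consideration set at $u$, and put $y_l=P_l^0(u)e^{u_l}$. Condition \eqref{eq:kkt} gives
\begin{equation}\label{eq:inv}
u_l=-\ln\E\Bigl[\frac{w_l}{\sum_{i\in C}y_iw_i}\Bigr],\qquad l\in C .
\end{equation}
The right side is a smooth function of $(\ln y_i)_{i\in C}$, with Jacobian $(M_{li}/P_l^0)_{l,i\in C}$. This matrix is invertible. By the inverse function theorem and continuity of $P^0$, at all nearby $u$ with the same consideration set, $\ln y$ is given by the smooth local inverse of \eqref{eq:inv}. That inverse satisfies
\[
\frac{\partial\ln y_k}{\partial u_j}=(M^{-1})_{kj}P_j^0,\qquad j,k\in C .
\]
Since $P_k^0=y_ke^{-u_k}$, this proves \eqref{eq:slutsky}. Proposition~\ref{prop:M}, applied to the variables $v_l+\ln y_l$, shows that the derivative is nonpositive for $j\neq k$ at every positive $y$.

Now vary $u_j$ alone, and let $E_C$ be the set of its values at which the consideration set is $C$. If $j,k\in C$, then $P_k^0$ is locally nonincreasing on $E_C$. If $k\notin C$, it is zero on $E_C$. If $j\notin C$, it is locally constant on $E_C$, because \eqref{eq:inv} does not involve $u_j$. Lemma~\ref{lem:patch} completes the proof.

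\emph{Part~(ii).} It suffices to remove one alternative $j$. Regard the objective in \eqref{eq:V} as a function of $P$ and $x=e^{u_j}\in[0,1]$. It is upper semicontinuous by Fatou's lemma. At $x=0$, its unique maximizer has $P_j=0$ and solves the problem without $j$. That vector attains the same value for every $x$. Hence, as $u_j\to-\infty$, the solution and the value converge to those of the menu without $j$. Part~(i) gives the inequality.

\emph{Part~(iii).} The same limit and the identity $\nabla V=P^0$ give
\[
V(u;A\cup\{j\})-V(u;A)=\int_{-\infty}^{u_j}P_j^0\bigl((x,u_{-j});A\cup\{j\}\bigr)\,dx .
\]
By part~(ii), the integrand does not increase when $A$ is replaced by $A'$.

\emph{Corollary~\ref{cor:div}.} Condition on a consumer's initial information. Under correct beliefs, Bayes consistency shows that her expected realized CCP equals her integrated CCP, at both the old and the new price. Part~(i) signs the difference. Averaging over consumers gives the first claim. The second follows because the share changes sum to zero.\qed

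\subsection{Proof of Theorem~\ref{thm:max}}\label{app:max}

Gaussian updates of a log-concave distribution are log-concave. So (i) implies (ii) by Theorem~\ref{thm:gs}, and (ii) implies (iii). Assume (iii).

Fix an update $G_{\eta,\tau}$ for $v_1$, and fix $\lambda>0$. Let $w_1=e^{v_1/\lambda}$ and $v_2/\lambda=sZ$, with $Z$ standard normal. Every positive vector $y$ arises at an optimum with all three alternatives considered: define $u$ by \eqref{eq:inv}, put $P_l^0=y_le^{-u_l}$, and check \eqref{eq:kkt}. The derivation of \eqref{eq:slutsky} did not use log-concavity. Gross substitutes therefore gives $(M^{-1})_{01}\leq0$, that is,
\[
M_{01}M_{22}\geq M_{02}M_{12}.
\]
Take $y=(y_0,1,e^b)$, divide by $y_0$, and let $y_0\to0$. With $W=e^{b+sZ}$ and $S=w_1+W$, dominated convergence gives
\[
\E[w_1/S^2]\,\E[W^2/S^2]\geq\E[W/S^2]\,\E[w_1W/S^2].
\]
Adding $\E[W/S^2]\,\E[W^2/S^2]$ to both sides and rearranging, we obtain
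\begin{equation}\label{eq:three}
\frac{\E[W^2/S^2]}{\E[W/S]}\geq\frac{\E[W/S^2]}{\E[1/S]} .
\end{equation}

Let $H_s(b)=\E[1/S]$. The right side of \eqref{eq:three} is $-(\ln H_s)'(b)$. Weighting the law of $W$ by $W$ replaces $b$ by $b+s^2$, so the left side is $-(\ln H_s)'(b+s^2)$. Hence $(\ln H_s)''\leq0$ at some point of $(b,b+s^2)$.

We have $H_s(b)=\E H_0(b+sZ)$, and $H_0$ and its first two derivatives are bounded by a constant times $e^{-b}$. So $H_s$ and these derivatives converge locally uniformly as $s\to0$. It follows that $H_0$ is log-concave. Therefore so is
\[
x\longmapsto e^{x/\lambda}H_0(x/\lambda)=\E\bigl[(1+e^{(v_1-x)/\lambda})^{-1}\bigr].
\]
Letting $\lambda\to0$ shows that $\Pr(v_1<x)+\frac12\Pr(v_1=x)$ is log-concave in $x$, and hence so is the distribution function of $v_1$. Up to this point we have used only that $v_1$ is integrable and nondegenerate. This proves the remark after the theorem.

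Finally, let $X\sim G_{0,\tau}$ and let $Y$ be an independent standard exponential variable. For $\eta>0$, the density of $X+Y/\eta$ at $x$ is proportional to $e^{-\eta x}G_{\eta,\tau}((-\infty,x])$, which we have shown to be log-concave. Let $\eta\to\infty$ and then $\tau\to\infty$. The laws converge weakly to $G$, so $G$ is log-concave.\qed

\section{Proofs for Section~\ref{sec:market}}

Set $\lambda=1$ and $w_0=1$. When the outside option is considered, define
\[
a_l=\frac{P_l^0e^{u_l}}{P_0^0},\qquad S=1+\sum_{l\geq1}a_lw_l,\qquad U_l(a)=\ln\E[1/S]-\ln\E[w_l/S],
\]
with expectations under the prior. Then $P_0^*=1/S$ and $P_l^*=a_lw_l/S$. Condition \eqref{eq:kkt} implies
\begin{equation}\label{eq:odds}
u_l\leq U_l(a)\quad\text{for }l\geq1,\qquad\text{with equality if }a_l>0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:state}}\label{app:state}

By Theorem~\ref{thm:gs}, the move from $u$ to $u'$ weakly raises $P_l^0e^{u_l}$ for every $l\neq j$ and weakly lowers $P_j^0e^{u_j}$. Equation~\eqref{eq:ccp} gives the first inequality in part~(i). The second is immediate if the outside option is not considered at $u$. Suppose that it is considered. By Theorem~\ref{thm:gs}, it remains considered as $u_j$ falls.

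Fix any $a\geq0$, and let $I$ be its support. Form $M$, $L$, $m_l$, and $\varphi_l$ as in Appendix~\ref{app:M}, using the variables $1$ and $(a_lw_l)_{l\in I}$. The representation \eqref{eq:rep} requires only independence. Each $\varphi_l$ is a pointwise limit of the increasing functions in Lemma~\ref{lem:shape}, and it is analytic and not constant. So it is strictly increasing. Also $m_0=1$, while $m_l$ is strictly decreasing for $l\in I$ because $w_l$ is not constant.

Put $Q_{li}=M_{li}/\sum_{i'}M_{li'}$. Differentiation gives
\[
N_{li}:=\frac{\partial U_l}{\partial\ln a_i}=Q_{li}-Q_{0i},\qquad l,i\in I .
\]
By \eqref{eq:rep}, for $i\neq l$, $Q_{li}$ is the mean of $\varphi_i$ under the density proportional to $m_l(t)L(t)$. Because $w_0$ is constant, this also holds for $i=l=0$. Reweighting by a strictly decreasing function strictly lowers the mean of a strictly increasing function. Hence $Q_{li}<Q_{0i}$ for $l\in I$ and every $i\in(I\cup\{0\})\setminus\{l\}$. The rows of $Q$ sum to one, so
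\begin{equation}\label{eq:N}
N_{li}<0\quad(i\neq l),\qquad\sum_{i\in I}N_{li}=Q_{00}-Q_{l0}>0 .
\end{equation}
A matrix with nonpositive off-diagonal entries and positive row sums has a nonnegative inverse. By \eqref{eq:odds}, each $a_l$ is therefore locally nondecreasing in $u_j$ on a fixed consideration set. Lemma~\ref{lem:patch}, applied to $-a_l$, gives $a'\leq a$, where $a$ and $a'$ now denote the optimal odds at $u$ and $u'$. Since $P_0^*=1/S$, this completes part~(i).

For part~(ii), put $r=a_k'/a_k$. Theorem~\ref{thm:gs} gives $a_k'>0$, so $0<r\leq1$. We have $a'\neq a$, since otherwise \eqref{eq:odds} would give $u_j'=U_j(a)=u_j$. Suppose $a_k'=a_k$. By \eqref{eq:N} and continuity, $U_k$ is strictly decreasing in each other coordinate. Thus $U_k(a')>U_k(a)$, although both equal $u_k$. Hence $r<1$. The odds formula follows from $P_k^*/P_0^*=a_kw_k$. It implies
\[
P_k^*(v\mid u')\leq\frac{r}{P_0^*(v\mid u)}\,P_k^*(v\mid u),
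\]
which proves the last claim.\qed

\subsection{Proof of Theorem~\ref{thm:thin}}\label{app:thin}

Fix an inside product $k\neq j$. Let $\bar w_l$ and $\tilde w_l$ be the means of $w_l$ under the prior and in the market, respectively. Then $\bar w_j-\tilde w_j$ has the sign of $\omega_j$. For a consumer with baseline utility $u$, let $\Pi(u)$ be her probability of choosing $k$, averaged over the true shocks $\varepsilon_1$. Let $u'$ be her baseline utility after the price increase, and put $z_l=u_l+\ln\bar w_l$.

\paragraph{Step 1: Which consumers respond.}
By \eqref{eq:kkt}, product $l$ is considered in the menu $\{0,l\}$ if and only if $z_l>0$. By Theorem~\ref{thm:gs}(ii), a product with $z_l\leq0$ is not considered in the full menu either. Hence $\Pi(u')=\Pi(u)$ outside the event
\[
\mathcal E=\{z_j>0,\ z_k>0\}.
\]
For $0<\epsilon<\Delta$, let $\mathcal G\subseteq\mathcal E$ be the event that, in addition, $z_j,z_k<\epsilon$ and $z_l\leq0$ for all other inside products. On $\mathcal G$, the consumer solves the problem with menu $\{0,j,k\}$ at $u$ and with menu $\{0,k\}$ at $u'$.

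\paragraph{Step 2: The response of a marginal consumer.}
In the menu $\{0,j,k\}$, the function $U_k(a_j,a_k)$ is smooth on $[0,\infty)^2$, because $S\geq1$ and the $w_l$ have all moments. Independence gives $U_k(a_j,0)=-\ln\bar w_k$. We can therefore write $U_k+\ln\bar w_k=a_k\,g_k(a_j,a_k)$ with $g_k$ smooth. Differentiating $U_k$ at $a_k=0$ gives
\[
g_k(a_j,0)=\frac{\operatorname{Var}_\pi w_k}{\bar w_k}\cdot\frac{\E[(1+a_jw_j)^{-2}]}{\E[(1+a_jw_j)^{-1}]}.
\]
Thus $g_k(0,0)>0$ and $\partial_1\ln g_k(0,0)=-\bar w_j$, where $\partial_1$ differentiates in $a_j$. Define $g_j$ symmetrically.

As $(z_j,z_k)\to0$, continuity of $P^0$ gives $P_0^0\to1$ and $a,a'\to0$. For small positive $z_j$ and $z_k$, \eqref{eq:odds} forces $a_j,a_k,a_k'>0$ and
\[
z_j=a_jg_j(a_j,a_k),\qquad z_k=a_kg_k(a_j,a_k)=a_k'g_k(0,a_k').
\]
The map $x\mapsto xg_k(0,x)$ has a positive derivative at zero, so $a_k'-a_k=O(a_ja_k)$.

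Let $\gamma(a_j,a_k)$ be the mean of $w_k/S$ in the market. This function is smooth, and independence gives $\partial_1\ln\gamma(0,0)=-\tilde w_j$. With $F=\ln(\gamma/g_k)$, we have $\Pi(u)=z_ke^{F(a_j,a_k)}$ and $\Pi(u')=z_ke^{F(0,a_k')}$. Moreover,
\[
F(a_j,a_k)-F(0,a_k')=a_j\bigl(\bar w_j-\tilde w_j+o(1)\bigr).
\]
Consequently, for a constant $c_0>0$ that does not depend on $d$,
\begin{equation}\label{eq:marg}
\Pi(u')-\Pi(u)=-c_0\,z_jz_k\bigl(\bar w_j-\tilde w_j+o(1)\bigr)\qquad\text{as }(z_j,z_k)\downarrow0 .
\end{equation}
If $\omega_j\neq0$, fix $\epsilon$ so small that the $o(1)$ term is at most $|\bar w_j-\tilde w_j|/2$ in absolute value on $\mathcal G$.

\paragraph{Step 3: Aggregation.}
The $z_l$ are independent normal variables with fixed positive variance and means equal to a constant minus $d$. Conditional on $z_l>0$, the variable $d\,z_l$ converges in law to an exponential variable. Normal tail bounds give constants $c_1,c_2>0$ such that, for large $d$,
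\[
\Pr(\mathcal E\setminus\mathcal G\mid\mathcal E)\leq e^{-c_1d},\qquad\E[z_jz_k\mathbf 1_{\mathcal G}\mid\mathcal E]\geq c_2d^{-2}.
\]
Since $|\Pi(u')-\Pi(u)|\leq1$, the contribution of $\mathcal G$ dominates. By \eqref{eq:marg}, the share change $\E[\Pi(u')-\Pi(u)]$ is nonzero and has the sign of $-\omega_j$ for all large $d$. There are finitely many products $k$, so one threshold for $d$ serves for all of them.\qed

\end{document}
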